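\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Davies generator of perturbed commuting Hamiltonians]
{Spectral Gap of the Davies Generator for Weakly Perturbed Commuting
Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider a commuting, finite-range Hamiltonian with integer
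  energies at any fixed temperature. After polynomially many free qubits
  are added, an arbitrarily small finite-range perturbation gives its
  Davies generator a spectral gap bounded below independently of the
  size and of the Hamiltonian. Hence, already in dimension two, a
  uniform Davies gap is compatible with long-range order and with slow
  mixing of the quasi-local Gibbs sampler. Unless
  $\mathrm{NP}\subset\mathrm{BQP}$, it does not imply that the Gibbs
  state can be prepared in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Davies generator \cite{Dav} describes a quantum system in weak
contact with a heat bath, and is the usual quantum counterpart of the
Glauber dynamics. When the terms of the Hamiltonian commute, the meaning
of its spectral gap is well understood. The generator is then local, so
that a gap yields an efficient quantum algorithm for the Gibbs state.
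Kastoryano and Brand\~ao \cite{KB} proved, moreover, that a uniform gap
is equivalent to a strong form of clustering of correlations; see also
\cite{KE}.

When the terms do not commute, the generator resolves energy differences
exactly and need not be local. Its gap has been estimated in
\cite{Tem, BGS, BBL}, among other works, but the consequences of a gap
are less clear. Rall, Wang and Wocjan \cite{RWW} designed an algorithm
based on modified Davies generators. They assume, with numerical
support, that the modification does not change the mixing time much. The
samplers of \cite{CKBG, CKG, DLL} have a finite energy resolution and
can be simulated efficiently. Slezak, Scandi, Stilck Fran\c{c}a,
Alhambra and Rouz\'e \cite{SSS} showed that the gap of a family of such
samplers can only increase as the resolution is refined towards the
Davies limit. In the other direction, Huang \cite{Hua} proved that the
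sampler of \cite{CKG} is slow for the quantum Curie-Weiss model, and
predicted that the Davies dynamics is much faster there, leaving a
rigorous separation open.

These works lead to three questions about a finite-range Hamiltonian
whose Davies generator has a gap of order one. Can its Gibbs state be
prepared in polynomial time? Do its correlations decay? Is the
quasi-local sampler fast as well? In this article we answer the three
questions in the negative, the first one under the hypothesis
$\mathrm{NP}\not\subset\mathrm{BQP}$.

The answers follow from one theorem. Take any commuting, finite-range
Hamiltonian with integer energies, for instance an Ising ferromagnet, a
spin glass or a toric code, and fix the temperature. We add free qubits
and construct a finite-range interaction $V$ such that, for every small
$\epsilon>0$, the Davies generator of the system perturbed by
$\epsilon V$ has a gap of order one. The perturbation hardly affects the
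Gibbs state, yet it removes all the metastable states of the dynamics.

The mechanism is as follows. The slowest mode of a Davies generator can
be chosen to be conserved, up to a phase, by the Hamiltonian evolution.
It cannot depend much on the free qubits, since the heat bath refreshes
them at rate one. It is therefore enough to find an interaction under
which no observable of the original system is nearly conserved. The time
needed to see this plays no role, and may be exponentially long.

We let the added qubits imitate a source of noise for an exponentially
long time. Two difficulties arise. First, these qubits are in thermal
equilibrium, so that none of them can be initialized. The source of
noise, and the clock which drives it, must work from a uniformly random
state. Second, the clock is one-dimensional, and does not determine the
order of two moves which are close in space but far apart along the
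clock. We make the moves so weak, and the noise so slow, that the system
mixes before the order of the moves matters.

Several ideas are borrowed. Chen and Brand\~ao \cite{CB} derived fast
thermalization from the eigenstate thermalization hypothesis, and the
property that we establish can be seen as a weak substitute for this
hypothesis. The long-time evolution of a local Hamiltonian is known to
perform exponentially long computations from suitably prepared states
\cite{Woc, DMW, MCSH}. Our energy reservoir is a version of the demon of
Creutz \cite{Cre}, and our clock is of the asynchronous type introduced
by Margolus \cite{Mar}; see also \cite{BT}. The noise comes from the
pseudorandom generator of Forbes and Kelley \cite{FK}. It is evaluated
on uninitialized registers by the method of Ben-Or and Cleve \cite{BC},
as in catalytic computation \cite{BCKLS}.

\section{Model and Results}
\label{sec2}

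\subsection{Spin Systems}

Fix $d\ge1$ and an integer $\kappa\ge1$. Consider finitely many qubits
placed at sites of $\bb Z^d$, at most $\kappa$ at each site. A
Hamiltonian $K=\sum_x K_x$ is called \emph{$\kappa$-local} if each $K_x$
is self-adjoint, acts on qubits within sup-distance $\kappa$ of $x$, and
has operator norm $\|K_x\|\le\kappa$.

For $n\ge2$, let $\Lambda_n=\{1,\dots,n\}^d$. Denote by $\mf H_n$ the set
of $\kappa$-local Hamiltonians $H=\sum_{x\in\Lambda_n}H_x$ on qubits
placed in $\Lambda_n$ whose terms commute with each other and have
integer eigenvalues.

Fix $\beta>0$. The Gibbs state of $K$ is
$\sigma=e^{-\beta K}/\tr e^{-\beta K}$. For a state $\sigma$ of full
rank, let
\begin{equation*}
\langle A,A'\rangle_\sigma\;=\;\tr(\sigma A^\dagger A')\;,\qquad
\|A\|_\sigma^2\;=\;\langle A,A\rangle_\sigma\;.
\end{equation*}
Note that $\|OA\|_\sigma\le\|O\|\,\|A\|_\sigma$, and that
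$\|AO\|_\sigma\le\|O\|\,\|A\|_\sigma$ if $O$ commutes with $\sigma$.

\subsection{Davies Dynamics}

Fix rates $\gamma:\bb R\to[0,\infty)$ such that
\begin{equation*}
\gamma(\nu)\;=\;e^{-\beta\nu}\gamma(-\nu)\;,\qquad
\gamma_*\;:=\;\inf_{|\nu|\le2}\gamma(\nu)\;>\;0\;.
\end{equation*}
The Metropolis and the heat bath rates are examples. Every operator $S$
decomposes as $S=\sum_\nu S_\nu$, where $[K,S_\nu]=\nu S_\nu$. The Davies
generator of $K$ acts on observables as
\begin{equation}
\label{gen}
\mc L A\;=\;\sum_S\sum_\nu\gamma(\nu)\Big(S_\nu^\dagger AS_\nu
-\frac12\,S_\nu^\dagger S_\nu A-\frac12\,AS_\nu^\dagger S_\nu\Big)\;,
\end{equation}
where $S$ runs over the Pauli matrices $X$, $Y$, $Z$ of all the qubits.
We use the following standard facts \cite{Dav, Tem}: $\mc L1=0$, the
operator $-\mc L$ is self-adjoint and nonnegative for
$\langle\cdot,\cdot\rangle_\sigma$, and it commutes with $[K,\cdot\,]$,
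which is self-adjoint as well. Denote by $\gap(K)$ the smallest
eigenvalue of $-\mc L$ on the orthogonal complement of the identity.

\subsection{Results}

The qubits added to the system are called \emph{ancillas}. Some of them,
numbered $1,\dots,M$, form the \emph{battery} and carry the energy
$N_l=\ket1\bra1$. The other ones form the \emph{chain} and carry no
energy. Set
\begin{equation}
\label{H0}
H_0\;=\;H\;+\;\sum_{l=1}^M N_l\;.
\end{equation}

\begin{theorem}
\label{thm1}
Fix $d$, $\kappa$ and $\beta$. There exists a constant $C$ with the
following property. For every $n\ge2$ and $H\in\mf H_n$, there are a
battery and a chain, with at most $n^C$ qubits in total, and a $C$-local
Hamiltonian $V$ commuting with $H_0$, such that
\begin{equation*}
\gap(H_0+\epsilon V)\;\ge\;10^{-5}\,\gamma_*\qquad\text{for all}\quad
0\;<\;\epsilon\;\le\;\frac1{4(1+\beta)\|V\|}\;\cdot
\end{equation*}
If the terms of $H$ have entries in $\bb Q[\ii]$, so do the terms of
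$V$, and they can be computed in time polynomial in $n$ and in the bit
size of $H$.
\end{theorem}

Denote by $\rho$ the Gibbs state of $H$ and by $\sigma_\epsilon$ the one
of $H_0+\epsilon V$. The state $\sigma_0$ is the product of $\rho$ and of
one-qubit states. Since $V$ commutes with $H_0$,
\begin{equation}
\label{close}
e^{-2\beta\epsilon\|V\|}\,\sigma_0\;\le\;\sigma_\epsilon\;\le\;
e^{2\beta\epsilon\|V\|}\,\sigma_0\;.
\end{equation}
Thus, the static properties of $H$ are preserved, which gives the next
two results. In both of them $d=2$, $\beta>0$ is arbitrary, and $C$ is a
large constant depending only on $\beta$.

\begin{corollary}
\label{cor1}
There is $c>0$ such that, for all large $n$, there exists a $C$-local
Hamiltonian $K$ on at most $n^C$ qubits, with Gibbs state $\sigma$, for
which
\begin{enumerate}
\item $\gap(K)\ge10^{-5}\gamma_*$;
\item $\tr(\sigma Z_xZ_y)-\tr(\sigma Z_x)\tr(\sigma Z_y)\ge1/2$ for two
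  qubits at distance at least $n/3$;
\item the sampler of \cite{CKG}, with the same Pauli couplings and a
  fixed energy resolution, has spectral gap at most $e^{-cn}$.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor2}
Suppose that a polynomial-time quantum algorithm, given any $C$-local
Hamiltonian $K$ with entries in $\bb Q[\ii]$ and with
$\gap(K)\ge10^{-5}\gamma_*$, prepares its Gibbs state up to an error
$1/4$ in trace norm. Then $\mathrm{NP}\subset\mathrm{BQP}$.
\end{corollary}

From any initial state, the distance to equilibrium at time $s$ is at
most $e^{-s\gap(K)}\|\sigma^{-1}\|^{1/2}$. The Hamiltonians of Corollary
\ref{cor2} thus mix in a time linear in the number of qubits. Unless
$\mathrm{NP}\subset\mathrm{BQP}$, no algorithm simulates the Davies
semigroup of a general local Hamiltonian at a cost polynomial in the size
and in the time.

\begin{remark}
The interaction $V$ is not translation invariant, and some of its matrix
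entries are exponentially small, although they have polynomially many
digits. The theorem concerns the exact generator \eqref{gen}. It does not
assert that a bath with a fixed coupling strength thermalizes the system
quickly, and it does not settle the prediction of \cite{Hua} for the
Curie-Weiss model itself.
\end{remark}

In Section \ref{sec3} we reduce Theorem \ref{thm1} to an estimate on the
evolution generated by $V$. In Section \ref{sec4} we prove that the
system and the battery mix when they are driven by a slow noise. In
Section \ref{sec5} we replace the noise by a reversible circuit, and in
Section \ref{sec6} we turn the circuit into a Hamiltonian. The
corollaries are proved in Section \ref{sec7}.

\section{Reduction to a Closed System}
\label{sec3}

Denote by $\mc K$ the Hilbert space of the system and the battery, and by
$\mu$ the Gibbs state of $H_0$ on $\mc K$. Let $\tau$ be the normalized
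partial trace over the chain. Operators are tacitly extended by the
identity. The next proposition is proved in Sections
\ref{sec4}--\ref{sec6}.

\begin{proposition}
\label{main}
There exist a battery, a chain and a Hamiltonian $V$ commuting with
$H_0$, with the size, locality and computability stated in Theorem
\ref{thm1}, and a time $t_*>0$, such that
\begin{equation*}
\big\|\tau\big(e^{\ii t_*V}g\,e^{-\ii t_*V}\big)\big\|_\mu\;\le\;
\Big(1-\frac1{300}\Big)\|g\|_\rho
\end{equation*}
for every operator $g$ on the system with $\tr(\rho g)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $K=H_0+\epsilon V$, and write $\|\cdot\|_\epsilon$ for
$\|\cdot\|_{\sigma_\epsilon}$. By \eqref{close}, the ratio of
$\|\cdot\|_\epsilon^2$ and $\|\cdot\|_0^2$ lies between $e^{-1/2}$ and
$e^{1/2}$.

There is $A'\ne0$, orthogonal to the identity, with
$-\mc LA'=\gap(K)A'$ and $[K,A']=\omega A'$ for some real $\omega$. Let
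$A=A'-\tr(\sigma_0A')$. Since $\sigma_0$ commutes with $K$, the constant
vanishes unless $\omega=0$. Hence $[K,A]=\omega A$, and
$\|A'\|_\epsilon\le\|A\|_\epsilon$.

Taking the expectation in the identity
\begin{equation*}
\mc L(A^\dagger A)-(\mc LA)^\dagger A-A^\dagger\mc LA\;=\;
\sum_{S,\nu}\gamma(\nu)\,[S_\nu,A]^\dagger[S_\nu,A]
\end{equation*}
gives $\gap(K)\|A'\|^2_\epsilon=\frac12\sum_{S,\nu}\gamma(\nu)
\|[S_\nu,A]\|^2_\epsilon$. Keep only the matrices $S$ which act on an
ancilla, and denote the corresponding sum by $\sum'$. Such a matrix
changes $H_0$ by at most $1$, so that $S_\nu=0$ unless
$|\nu|\le1+2\epsilon\|V\|\le2$. The operator $[S_\nu,A]$ is an
eigenvector of $[K,\cdot\,]$ with eigenvalue $\nu+\omega$. These
operators are thus orthogonal for different $\nu$, and
\begin{equation}
\label{red1}
\gap(K)\,\|A\|_0^2\;\ge\;\frac{\gamma_*}{2e}\,
{\sum_S}'\,\|[S,A]\|_0^2\;.
\end{equation}

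For an ancilla $l$, let $\mathsf E_l$ be the partial expectation with
respect to its state under $\sigma_0$. This is the orthogonal projection,
for $\|\cdot\|_0$, onto the operators which act trivially on $l$. One
such operator is $\frac14(A+\sum_SSAS)$, where $S$ runs over the Pauli
matrices of $l$. Since $A-SAS=S[S,A]$, we get
$\|A-\mathsf E_lA\|_0^2\le\frac3{16}\sum_S\|[S,A]\|_0^2$. The projections
$\mathsf E_l$ commute. Hence, with $\mathsf E=\prod_l\mathsf E_l$ and
$g=\mathsf EA$,
\begin{equation}
\label{red2}
\|A-g\|_0^2\;\le\;\frac3{16}\,{\sum_S}'\,\|[S,A]\|_0^2\;.
\end{equation}

The operator $g$ acts on the system and $\tr(\rho g)=0$. Conjugation by
$e^{\ii sH_0}$ is an isometry which commutes with $\mathsf E$, and
conjugation by $e^{\ii sK}$ multiplies $A$ by a phase. Take
$s=t_*/\epsilon$. As $\mathsf E=\mathsf E\tau$, Proposition \ref{main}
gives
\begin{equation*}
\|g\|_0\;=\;\big\|\mathsf E\big(e^{\ii t_*V}Ae^{-\ii t_*V}\big)\big\|_0
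\;\le\;\Big(1-\frac1{300}\Big)\|g\|_0\;+\;\|A-g\|_0\;.
\end{equation*}
Therefore, $\|A\|_0^2\le(1+300^2)\|A-g\|_0^2$. By \eqref{red1} and
\eqref{red2}, $\gap(K)\ge8\gamma_*/[3e(1+300^2)]\ge10^{-5}\gamma_*$.
\end{proof}

\section{A Randomly Driven System}
\label{sec4}

In this section the chain is absent. We write $\poly(n)$ for a quantity
bounded by $n^C$, where $C$ depends only on $d$, $\kappa$ and $\beta$.

\subsection{Moves which Conserve the Energy}
\label{sec41}

Let $P_e$ be the spectral projections of $H$, with $P_e=0$ if $e$ is not
an eigenvalue. The eigenvalues are integers with $|e|\le\kappa n^d$. For
a Pauli matrix $S$ of the system, let $S^{(\nu)}=\sum_eP_{e+\nu}SP_e$.
Since the terms of $H$ commute, $S^{(\nu)}$ does not change if $H$ is
replaced by the sum of the terms which act on the qubit of $S$. It has
therefore a support of bounded diameter, and it vanishes unless
$|\nu|\le\kappa_1:=2\kappa(2\kappa+1)^d$.

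Fix a doubly infinite, self-avoiding, nearest-neighbor path in $\bb Z^d$
which visits the sites of $\Lambda_n$ consecutively. Let $M=C_1n^{3d}$,
where $C_1$ is a large multiple of $\kappa_1$. Place $\kappa_1$ battery
qubits at each of $M/\kappa_1$ consecutive sites of the path, starting
from the first site of $\Lambda_n$, and number them in this order.
Consider the following self-adjoint operators:
\begin{enumerate}
\item the terms $H_x$;
\item the operators $N_l$, and the swaps of the battery qubits $l$ and
  $l+1$;
\item the operators $S^{(\nu)}\otimes(\ket0\bra1)^{\otimes\nu}+
  \text{h.c.}$, for $S$ a Pauli matrix of the system and
  $0\le\nu\le\kappa_1$, where the second factor acts on the first $\nu$
  battery qubits at the site of $S$.
\end{enumerate}
Divide them by $2\kappa$, so that their norms are at most $1$. Each of
them commutes with $H_0$ and is supported near a site of the battery, to
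which we assign it. Every such site receives a positive and bounded
number of operators. List them as $G_p,\dots,G_1$ in the order of the
path.

Let $\vartheta=(1+e^\beta)^{-1}$, and define the set of typical energies
by
\begin{equation*}
\mc E\;=\;\{E\in\bb Z:|E-\vartheta M|\le M^{2/3}\}\;.
\end{equation*}
For $C_1$ large, $0\le E-e\le M$ for all $E\in\mc E$ and all eigenvalues
$e$ of $H$. Let $\Pi_E$ be the spectral projections of $H_0$ on $\mc K$,
let $\Pi_*=1-\sum_{E\in\mc E}\Pi_E$, and set
\begin{equation*}
\mc PA\;=\;\sum_{E\in\mc E}\frac{\tr(\Pi_EA)}{\tr\Pi_E}\,\Pi_E
\;+\;\Pi_*A\,\Pi_*\;.
\end{equation*}
This is the average of $U^\dagger AU$ over the group $\mf G$ of the
unitaries which commute with $H_0$ and are scalar on the range of
$\Pi_*$. Conjugation by any unitary commuting with $H_0$ is an isometry
for $\|\cdot\|_\mu$ and commutes with $\mc P$. In particular, $\mc P$ is
an orthogonal projection.

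\begin{lemma}
\label{lem1}
If $C_1$ is large enough, $\|\mc Pg\|_\mu\le\frac14\|g\|_\rho$ for every
operator $g$ on the system with $\tr(\rho g)=0$.
\end{lemma}

\begin{proof}
Let $\mathsf b$ be the binomial distribution with parameters $M$ and
$\vartheta$, which is the law of the energy of the battery. Then,
\begin{equation*}
\|\mc Pg\|_\mu^2\;\le\;\sum_{E\in\mc E}
\frac{|\tr(\mu\Pi_Eg)|^2}{\tr(\mu\Pi_E)}\;+\;
\sum_e\tr(\rho P_eg^\dagger g)\sum_{E\notin\mc E}\mathsf b(E-e)\;.
\end{equation*}
By Chebyshev's inequality, the second term is
$O(M^{-1/3})\|g\|_\rho^2$.

For $|j-\vartheta M|\le2M^{2/3}$, we have
$\mathsf b(j+1)/\mathsf b(j)=1+O(M^{-1/3})$. Hence
$\mathsf b(E-e)=[1+O(C_1^{-1/3})]\,\mathsf b(E)$ for $E\in\mc E$ and
$|e|\le\kappa n^d$. In particular, $\tr(\mu\Pi_E)\ge\mathsf b(E)/2$. The
numbers $g_e=\tr(\rho P_eg)$ satisfy $\sum_eg_e=0$ and, by Schwarz's
inequality, $\sum_e|g_e|\le\|g\|_\rho$. Therefore,
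\begin{equation*}
|\tr(\mu\Pi_Eg)|\;=\;\Big|\sum_eg_e\,[\mathsf b(E-e)-\mathsf b(E)]\Big|
\;=\;O(C_1^{-1/3})\,\mathsf b(E)\,\|g\|_\rho\;,
\end{equation*}
and the first term is $O(C_1^{-2/3})\|g\|_\rho^2$.
\end{proof}

Fix such a constant $C_1$. The next lemma states, with a crude constant,
that the moves $G_i$ act irreducibly on each typical energy shell.

\begin{lemma}
\label{lem2}
For every operator $A$ on $\mc K$,
\begin{equation*}
\|A-\mc PA\|_\mu\;\le\;2^{\poly(n)}\max_{1\le i\le p}\|[G_i,A]\|_\mu\;.
\end{equation*}
\end{lemma}

\begin{proof}
By homogeneity, it suffices to bound the left hand side by
$2^{\poly(n)}$ when the maximum is at most $1$. On the operators which
commute with $H_0$, the norm $O\mapsto\|O\|+\|[O,A]\|_\mu$ is
submultiplicative. Call $O$ \emph{tame} if this norm is at most
$2^{\poly(n)}$. The $G_i$ are tame. So are products of $\poly(n)$ tame
operators, and linear combinations of $2^{\poly(n)}$ tame operators with
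coefficients bounded by $2^{\poly(n)}$. We use these rules a bounded
number of times.

By Lagrange's formula, $P_e=\prod_{e'\ne e}(H-e')/(e-e')$ is tame. Denote
by $|v|$ the number of ones of $v\in\{0,1\}^M$. If $|v|=|v'|$, the
battery operator $\ket{v'}\bra v$ is tame, being a product of at most
$M^2$ swaps and of $M$ factors $N_l$ or $1-N_l$.

Suppose that $|v'|=|v|-\nu$, with $0\le\nu\le\kappa_1$. Let $G$ be the
operator of type (3) associated to $S$ and $\nu$. Choose $w$ with
$|w|=|v|$ which equals $1$ on the $\nu$ battery qubits of $G$, and let
$w'$ be obtained by setting these bits to $0$. Then,
$\ket{v'}\bra{w'}\,G\,\ket w\bra v$ is a fixed positive multiple of
$S^{(\nu)}\otimes\ket{v'}\bra v$, which is thus tame. The adjoint formula
covers the case $\nu<0$.

Let $E\in\mc E$, and let $e=E-|v|$, $e'=E-|v'|$ be eigenvalues of $H$.
For a string $S_r\cdots S_1$ of Pauli matrices on distinct qubits of the
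system,
\begin{equation*}
P_{e'}S_r\cdots S_1P_e\otimes\ket{v'}\bra v\;=\;
\sum_{e_1,\dots,e_{r-1}}\Big\{\prod_{j=r}^{1}
S_j^{(e_j-e_{j-1})}\otimes\ket{v_j}\bra{v_{j-1}}\Big\}P_e\;.
\end{equation*}
Here, the sum runs over eigenvalues of $H$, $(e_0,v_0)=(e,v)$,
$(e_r,v_r)=(e',v')$, and the other $v_j$ are any strings with
$|v_j|=E-e_j$. This operator is therefore tame. Expanding the blocks
$\bra{v'}U\ket v$ in Pauli strings, we conclude that $\Pi_EU\Pi_E$ is
tame for every unitary $U$. In particular, $\Pi_E$ and $\Pi_*$ are tame,
and so is every $U\in\mf G$. It remains to average the identity
$\|A-U^\dagger AU\|_\mu=\|[U,A]\|_\mu$ over $\mf G$.
\end{proof}

\subsection{Slow Noise}
\label{sec42}

Let $b=2p+1$. All the scales of the construction are powers of one
number,
\begin{equation*}
\Xi\;=\;2^m\;,\qquad m\;=\;n^{C_2}\;.
\end{equation*}
The integer $C_2$ is chosen so large that the constant of Lemma
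\ref{lem2} is at most $\Xi$, and that
\begin{equation}
\label{Xi}
2^b(\dim\mc K)^2\;\le\;\Xi\;,\qquad \|A\|\;\le\;\Xi\,\|A\|_\mu\quad
\text{for all operators $A$ on $\mc K$}\;.
\end{equation}
In particular, $b\le m$. By increasing $C_2$, we may also assume that
finitely many polynomials in $m$, with absolute coefficients, are smaller
than $\Xi$. This is used below without further mention. Set
\begin{equation*}
\delta\;=\;\Xi^{-10}\;,\qquad\eta\;=\;\Xi^{-14}\;,\qquad
W_i\;=\;\Big(1+\frac{\ii\eta}2G_i\Big)\Big(1-\frac{\ii\eta}2G_i\Big)^{-1}\;.
\end{equation*}
The unitary $W_i$ commutes with $H_0$. Moreover,
$\|W_i^{\pm1}-1\|\le\eta$ and $W_i^{\pm1}=1\pm\ii\eta G_i+O(\eta^2)$.

Given two sequences $o,u:\bb Z\to\bb F_2$ and initial bits $a(t)$,
$-b<t\le0$, define for $t\ge1$
\begin{equation}
\label{drive}
\begin{gathered}
a(t)\;=\;a(t-b)+o(t)+u(t)\;,\qquad
\chi_i(t)\;=\;(-1)^{a(t)+a(t-i)}\;,\\
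U_t\;=\;W_1^{\chi_1(t)}\cdots W_p^{\chi_p(t)}\;,\qquad
\mc U_N\;=\;U_N\cdots U_1\;.
\end{gathered}
\end{equation}
The sequence $u$ is the noise. The sequence $o$ is a periodic offset,
which will come from registers that we cannot initialize.

\begin{proposition}
\label{prop2}
Let $T\le\Xi$ be an odd multiple of $b$, and let $o$ be $T$-periodic.
Suppose that the initial bits are uniform, that the $u(t)$ equal $1$ with
probability $\delta$, and that all these bits are independent. If
$\mc PA=0$ and $N\ge\Xi^{24}$, then
\begin{equation*}
\big\|\,\bb E[\,\mc U_N^\dagger A\,\mc U_N]\,\big\|_\mu\;\le\;
\frac18\,\|A\|_\mu\;.
\end{equation*}
\end{proposition}

\begin{proof}
Write $a=\bar o+\bar u$, where $\bar o(t)=\bar o(t-b)+o(t)$ with zero
initial values, and $\bar u(t)=\bar u(t-b)+u(t)$. Let
$\zeta_i(t)=(-1)^{\bar o(t)+\bar o(t-i)}$.

\smallskip\noindent\textbf{The offset.} For $t>-b$, the bit
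$\bar o(t+T)+\bar o(t)$ depends only on $t$ modulo $b$. Call it $c(t)$.
For each $1\le j\le p$ there is a residue $r$ with $c(r)=c(r-j)$.
Otherwise, as $b$ is odd, we would have $c(0)=c(-bj)+1=c(0)+1$. On the
class of $r$, the sign $\zeta_j$ is $T$-periodic. Its sum over a period
has an odd number $T/b$ of terms, and does not vanish.

\smallskip\noindent\textbf{Transfer operators.} Let
$\mathsf e_t=(\bar u(t-b+1),\dots,\bar u(t))$. Denote by $\mc H$ the
Hilbert space of the functions $\mathbf A:\bb F_2^b\to\ker\mc P$, the
squared norm being the average of $\|\mathbf A(\mathsf e)\|_\mu^2$. Both
$\mathsf e_t$ and $U_t$ are functions of $\mathsf e_{t-1}$ and $u(t)$,
and $\mathsf e_{t-1}\mapsto\mathsf e_t$ is a bijection for fixed $u(t)$.
Thus,
\begin{equation}
\label{transfer}
\big(\mathsf F_t(u(t))\,\mathbf A\big)(\mathsf e_{t-1})\;=\;
U_t^\dagger\,\mathbf A(\mathsf e_t)\,U_t
\end{equation}
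defines unitaries $\mathsf F_t(0)$, $\mathsf F_t(1)$ on $\mc H$. The
product $\mathsf F_1(u(1))\cdots\mathsf F_N(u(N))$ maps the constant
function $A$ to the function
$\mathsf e_0\mapsto\mc U_N^\dagger A\,\mc U_N$.

Let $Q$ be a multiple of $4T$ in $[\Xi^{10}/2,\Xi^{10}]$, and let
$\mc T=\bb E[\mathsf F_1(u(1))\cdots\mathsf F_Q(u(Q))]$. Since $\bar o$
is $2T$-periodic, all consecutive blocks of length $Q$ give the same
operator. We claim that $\|\mc T\|^2\le1-\Xi^{-13}$. This proves the
proposition, because $\{1,\dots,N\}$ contains at least $\Xi^{14}$ blocks
and the remaining factors are contractions.

Fix $\mathbf A\in\mc H$ and $\mathsf e_0$, and let
$A_0=\mathbf A(\mathsf e_0)$,
$Z(u)=\mc U_Q^\dagger\mathbf A(\mathsf e_Q)\,\mc U_Q$. The difference
$\|\mathbf A\|^2-\|\mc T\mathbf A\|^2$ is the average over $\mathsf e_0$
of $\operatorname{Var}Z:=\bb E\|Z-\bb EZ\|_\mu^2$. It is thus enough to
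show that
\begin{equation}
\label{var}
\operatorname{Var}Z\;\ge\;\Xi^{-13}\|A_0\|_\mu^2\;.
\end{equation}

\smallskip\noindent\textbf{Four noise patterns.} By Lemma \ref{lem2},
there is $j$ with $\|[G_j,A_0]\|_\mu\ge\Xi^{-1}\|A_0\|_\mu$. Let $r$ be
the residue associated above to $j$. Choose times $t_1,t_2\equiv r$ and
$t_1',t_2'\equiv r-j$ modulo $b$, with $t_1,t_1'\in(0,Q/4]$ and
$t_2,t_2'\in(3Q/4,Q]$. For $\alpha,\alpha'\in\{0,1\}$, let
\begin{equation*}
u^{\alpha\alpha'}\;=\;\alpha\,\mathbf 1_{\{t_1,t_2\}}
+\alpha'\,\mathbf 1_{\{t_1',t_2'\}}\;,\qquad
\Delta\;=\;\sum_{\alpha,\alpha'}(-1)^{\alpha+\alpha'}
Z(u^{\alpha\alpha'})\;.
\end{equation*}
For the four patterns, $\mathsf e_Q=\mathsf e_0$. Let $\theta=\eta Q$,
which lies in $[\Xi^{-4}/2,\Xi^{-4}]$. Expanding the $pQ$ conjugations,
we get that, in the norm $\|\cdot\|_\mu$,
\begin{equation*}
Z(u^{\alpha\alpha'})\;=\;A_0\;-\;\ii\eta\sum_{t=1}^Q\sum_{i=1}^p
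\chi_i(t)\,[G_i,A_0]\;+\;O(p^2\theta^2)\,\|A_0\|_\mu\;.
\end{equation*}

The bit $\alpha$ changes $\bar u$ on the class of $r$ in $[t_1,t_2)$, and
$\alpha'$ changes it on the class of $r-j$ in $[t_1',t_2')$. The
alternating sum of $\chi_i(t)$ vanishes unless this sign depends on both
bits, which requires $\{t,t-i\}\equiv\{r,r-j\}$. As $0<i+j<b$, this
forces $i=j$ and $t\equiv r$. For such $t$, the alternating sum equals
$\pm4\zeta_j(t)$ if $t\in[t_1,t_2)\cap[t_1'+j,t_2'+j)$, with a sign
independent of $t$, and it vanishes otherwise.

This interval has length at least $Q/2-b$. By the choice of $r$, the sum
of $\zeta_j$ over its points in the class of $r$ is at least
$Q/(2T)-2-T\ge Q/(4T)$ in absolute value. Therefore,
\begin{equation*}
\|\Delta\|_\mu\;\ge\;\Big(\frac{\theta}{T\,\Xi}-O(p^2\theta^2)\Big)
\|A_0\|_\mu\;\ge\;\frac14\,\Xi^{-6}\,\|A_0\|_\mu\;.
\end{equation*}

Choose now the four times independently and uniformly among their
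$Q/(4b)$ possible values. The probability that $u^{\alpha\alpha'}$ equals
a given pattern with $l\le4$ ones is at most
$(4b/Q)^l\le(8b\delta)^l$. The probability of this pattern under the law
of the noise is at least $\delta^l/4$. Hence, the average of
$\|Z(u^{\alpha\alpha'})-\bb EZ\|_\mu^2$ is at most
$4(8b)^4\operatorname{Var}Z$, and the one of $\|\Delta\|^2_\mu$ is at
most $64(8b)^4\operatorname{Var}Z$. This proves \eqref{var}.
\end{proof}

\section{A Reversible Circuit}
\label{sec5}

In this section we produce the sequence $u$ with a one-dimensional
reversible circuit on $\poly(m)$ uniformly random bits. Let $k=60m$ and
$q=10m$. A family of random bits is \emph{$k$-wise uniform} if any $k$ of
them are independent and uniform.

\subsection{Pseudorandom Sequences}

The next lemma is the basic step of the generator of Forbes and Kelley
\cite{FK}. We repeat their argument for products of unitaries.

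\begin{lemma}
\label{lem3}
Let $\mathsf F(v)=\mathsf F_1(v_1)\cdots\mathsf F_N(v_N)$,
$v\in\bb F_2^N$, where the $\mathsf F_t(0)$, $\mathsf F_t(1)$ are
unitaries on a space of dimension $w$. Let $D$, $B$, $v$ be independent
random elements of $\bb F_2^N$, the first two $2k$-wise uniform and the
last one uniform. Then, with coordinatewise operations,
\begin{equation*}
\big\|\,\bb E\,\mathsf F(D+Bv)-\bb E\,\mathsf F(v)\,\big\|\;\le\;
N\sqrt w\;2^{-k/2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Expand $\mathsf F$ in the characters
$\psi_I(v)=(-1)^{\sum_{t\in I}v_t}$, $I\subset\{1,\dots,N\}$. The empty
set contributes $\bb E\,\mathsf F(v)$. If $0<|I|<k$, the expectation of
$\psi_I(D+Bv)$ vanishes. Group the other sets according to their $k$-th
smallest element $t$. The group of $t$ contributes
\begin{equation*}
\Big(\sum_{|I|=k,\ \max I=t}\widehat{\mathsf F}_{t,I}\,\psi_I\Big)\,
\mathsf F_{t+1}\cdots\mathsf F_N\;,
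\end{equation*}
where $\widehat{\mathsf F}_{t,I}$ are the Fourier coefficients of
$\mathsf F_1\cdots\mathsf F_t$. Evaluate this expression at $D+Bv$ and
average over $v$. The two factors depend on disjoint coordinates. The
second one becomes a contraction, and the first one becomes
$\sum_I\widehat{\mathsf F}_{t,I}\,\psi_I(D)\,\mathbf 1\{B=0\text{ on
}I\}$. The variables $\psi_I(D)$ in this sum are orthonormal. Its mean
squared Hilbert-Schmidt norm is thus
$2^{-k}\sum_I\|\widehat{\mathsf F}_{t,I}\|_{\rm HS}^2$, which is at most
$2^{-k}w$ by Parseval's identity. It remains to sum over $t$.
\end{proof}

We obtain the sequences $D$ and $B$ from linear recurrences. Let
$\bb F_2[\lambda]$ act on the sequences $s:\bb Z\to\bb F_2$ by
$(\lambda s)(t)=s(t-1)$. Take the $2qk\cdot54km$ smallest primes larger
than $2k$, and split them into $2qk$ sets $\mf P_i$ of size $54km$. Let
\begin{equation*}
f_i\;=\;\prod_{\mf p\in\mf P_i}(1+\lambda+\dots+\lambda^{\mf p-1})\;,
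\qquad f\;=\;\prod_{i=1}^{2qk}f_i\;,\qquad
\ell\;=\;\deg f\;=\;\poly(m)\;.
\end{equation*}
The factors associated to distinct primes are coprime. Indeed, the
greatest common divisor of $\lambda^{\mf p}+1$ and $\lambda^{\mf p'}+1$
is $\lambda+1$, and no factor vanishes at $1$.

\begin{lemma}
\label{lem4}
Let $F\ne0$ be a multiple of $f$, and let $s$ be uniform on the finite
space $\ker F$. The sequences $\xi_i=(f/f_i)\,s$ can be realized together
with a random variable $s_0$, conditionally on which they are independent
and each of them is $2k$-wise uniform on every interval of length
$\Xi^{27}$.
\end{lemma}

\begin{proof}
Write $s=s_0+\sum_is_i$, where $s_0$ is uniform on $\ker F$, $s_i$ is
uniform on $\ker f_i$, and all the terms are independent. Then,
$\xi_i=(f/f_i)s_0+(f/f_i)s_i$, and $f/f_i$ is a bijection of $\ker f_i$.
It remains to show that $s_i$ is $2k$-wise uniform on these intervals.

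If it is not, a nonempty sum of at most $2k$ coordinates in such an
interval vanishes on $\ker f_i$. The annihilator of $\ker f_i$ is
generated by $f_i$. Hence, $f_i$ divides a polynomial of degree less than
$2^{27m}$, with at most $2k$ terms and with constant term $1$. Let
$\mf p\in\mf P_i$. The remainder of this polynomial modulo
$\lambda^{\mf p}+1$ has fewer than $\mf p$ terms and is divisible by
$1+\dots+\lambda^{\mf p-1}$, so it is zero. Therefore, $\mf p$ divides
one of the nonzero exponents. But these exponents have altogether at most
$(2k-1)27m<54km$ prime divisors, a contradiction.
\end{proof}

Relabel the sequences $\xi_i$ as $D_{j,l}$, $B_{j,l}$, where
$1\le j\le q$, $1\le l\le k$, and let
\begin{equation}
\label{phi}
\varphi\;=\;\prod_{j=1}^q\ \sum_{l=1}^k
B_{j,1}\cdots B_{j,l-1}\,D_{j,l}\;.
\end{equation}

\begin{lemma}
\label{lem5}
Replace the noise of Proposition \ref{prop2} by $u(t)=\varphi(t-t_0)$,
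where $t_0$ is fixed, and where $s$ is as in Lemma \ref{lem4} and
independent of the initial bits. For $\Xi^{24}\le N\le\Xi^{26}$, the
conclusion holds with $1/4$ in place of $1/8$.
\end{lemma}

\begin{proof}
Condition on $s_0$. Since $\delta=2^{-q}$, the original noise is the
product of $q$ independent uniform sequences. We replace them one at a
time. The $j$-th one, say $v$, is replaced by $D_{j,1}+B_{j,1}v$. In this
expression $v$ is replaced by $D_{j,2}+B_{j,2}v$, and so on, $k$ times in
all. Finally, $v$ is set equal to $0$. This produces the $j$-th factor of
\eqref{phi}.

At each stage, given the other sequences which appear in the noise, the
product of the operators \eqref{transfer} is a function of $v$ of the
form considered in Lemma \ref{lem3}, with $w\le\Xi$ by \eqref{Xi}. The
final step has no effect unless $B_{j,1}\cdots B_{j,k}=1$ at one of the
$N$ times, an event of probability at most $N2^{-k}$. The expectation of
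the product thus changes in norm by at most
\begin{equation*}
q\,\big(kN\,\Xi^{1/2}\,2^{-k/2}+2N\,2^{-k}\big)\;\le\;1/8\;.\qedhere
\end{equation*}
\end{proof}

\subsection{The Circuit}
\label{sec52}

The bit $\varphi(t)$ is a fixed function of $s(t),\dots,s(t-\ell)$. It is
a product of sums of products of sums, each one with $\poly(m)$ terms,
and therefore a binary formula of depth $O(\log m)$.

We evaluate it as in \cite{BC}. Let $e_{ij}(x)$ be the operation
$r_i\leftarrow r_i+x\,r_j$ on three bits $(r_1,r_2,r_3)$. For distinct
$i$, $j$, $l$,
\begin{equation*}
e_{ij}(x+y)\;=\;e_{ij}(x)\,e_{ij}(y)\;,\qquad
e_{ij}(xy)\;=\;e_{il}(x)\,e_{lj}(y)\,e_{il}(x)\,e_{lj}(y)\;.
\end{equation*}
Hence, $e_{12}(\varphi(t))$ is a product of $\poly(m)$ operations, each
of which reads one of the bits $s(t),\dots,s(t-\ell)$. Apply it, negate
$r_2$, apply it again and negate $r_2$. Whatever the initial content of
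the three bits, this adds $\varphi(t)$ to $r_1$ and restores $r_2$ and
$r_3$. We call this list of operations \emph{the program}.

\smallskip\noindent\textbf{Cells and gates.} The circuit has cells
$1,\dots,L$ and gates $\Gamma_0,\dots,\Gamma_L$. A \emph{round} is the
product $\Gamma=\Gamma_L\cdots\Gamma_0$. Each cell contains one
\emph{stream} bit and one \emph{probe}, made of three bits. The gates
$\Gamma_0$ and $\Gamma_L$ are the identity. For $0<j<L$, the gate
$\Gamma_j$ first performs at most one of the operations described below,
and then exchanges the stream bits and the probes of the cells $j$ and
$j+1$. During a round, the content of the first cell is thus
\emph{carried} to the last one, and the other contents move one step to
the left.

A \emph{stream delay} at the gate $j$ exchanges the carried stream bit
with an additional bit, which belongs to the cell $j$ and is touched by
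no other gate. A \emph{probe delay} does the same for the carried probe.
From left to right, the circuit has four parts.

\begin{enumerate}
\item[(I)] The gates apply the program to the carried probe, each
  operation reading the carried stream bit. Before an operation which
  reads the input of lag $i\in\{0,\dots,\ell\}$, insert at most $\ell$
  delays, so that the number of stream delays to its left exceeds by $i$
  the number of probe delays to its left.

\item[(II)] Each of the next $b$ cells, $j_0,\dots,j_0+b-1$, contains
  also a \emph{control} bit. The gates $j_0,\dots,j_0+b-2$ exchange the
  control bits together with the other contents. The gate $j_0$ adds the
  first bit of the carried probe to the control bit of the cell $j_0$.
  For $1\le i\le p$, the gate $j_0+b-1-i$ applies $W_i$ to $\mc K$ if the
  control bits of its two cells agree, and $W_i^{-1}$ otherwise.

\item[(III)] The program is applied a second time, with delays inserted
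  according to the same rule. It is followed by fewer than $2b$ gates
  with no operation.

\item[(IV)] For $1\le i\le\ell$, the gate $L-i$ adds to the carried
  stream bit $c_i$ times the stream bit of the cell $L-i+1$.
\end{enumerate}

Let $l_1$ and $l_2$ be the total numbers of stream and probe delays.
Choose the number of idle gates so that $T=L+l_2$ is an odd multiple of
$b$. Choose then $c_1,\dots,c_\ell\in\bb F_2$ so that $f$ divides
\begin{equation*}
F\;=\;1\;+\;\sum_{i=1}^\ell c_i\,\lambda^i\;+\;\lambda^{L+l_1}\;.
\end{equation*}
This is possible because $\lambda$ is invertible modulo $f$. Note that
$L\le T=\poly(m)$.

Let $\Omega$ be the set of configurations of all these bits. Each gate is
a unitary on $\ell^2(\Omega)\otimes\mc K$ which commutes with $H_0$. Let
$\pi_j$ be the permutation of $\Omega$ obtained from $\Gamma_j$ by
deleting the factor $W_i^{\pm1}$, and let $\pi=\pi_L\cdots\pi_0$. Two
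gates which are not consecutive act on disjoint cells. Therefore,
\begin{equation}
\label{gates}
\|\Gamma_j-\pi_j\|\;\le\;\eta\;,\qquad
[\pi_i,\pi_j]\;=\;0\ \text{ and }\ \|[\Gamma_i,\Gamma_j]\|\;\le\;2\eta^2
\quad\text{if }|i-j|\ge2\;.
\end{equation}
Denote by $\tau_\Omega$ the normalized partial trace over
$\ell^2(\Omega)$, and let
$\Theta_N(A)=\tau_\Omega(\Gamma^{-N}A\,\Gamma^N)$, $N\in\bb Z$. This map
is a contraction for $\|\cdot\|_\mu$.

\begin{proposition}
\label{prop3}
The circuit has the following properties.
\begin{enumerate}
\item If $g$ acts on the system, $\tr(\rho g)=0$ and
  $\Xi^{24}\le|N|\le\Xi^{26}$, then
  $\|\Theta_N(g)\|_\mu\le\frac12\|g\|_\rho$.
\item The proportion of the points of $\Omega$ whose period under $\pi$
  is at most $2\Xi^{26}$ does not exceed $\Xi^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in\Omega$ be the configuration before round $1$. Since $\pi$ is a
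bijection, $z$ determines a trajectory indexed by $\bb Z$.

Denote by $s(t)$ the stream bit of the cell $L$ after round $t$. Before
round $t$, the cell $j$ contains $s(t-L-1+j)$. A delay releases what it
received in the previous round. After $l$ stream delays, the bit carried
in round $t$ through the parts (I)--(III) is thus $s(t-L-l)$. By (IV),
$s(t)=s(t-L-l_1)+\sum_ic_i\,s(t-i)$, that is, $s\in\ker F$.

Let $\varrho(t)$ be the probe of the first cell before round $t$. It
reaches a gate preceded by $l$ stream delays and $l'$ probe delays in
round $t+l'$, together with the stream bit $s(t-L-(l-l'))$. By the rule
for the delays, part (I) adds $\varphi(t-L)$ to its first bit, and part
(III) removes it. The probe comes back unchanged, and
$\varrho(t+T)=\varrho(t)$. Let $l'$ be the number of probe delays of part
(I). The first bit of the probe which crosses part (II) in round $t$ is
$o(t)+\varphi(t-t_0)$, where $t_0=L+l'$ and $o(t)$ is the first bit of
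$\varrho(t-l')$.

Let $a(t)$ be the control bit of the cell $j_0+b-1$ after round $t$.
Before round $t$, the cell $j_0+b-i$ contains $a(t-i)$, $1\le i\le b$.
Hence $a(t)=a(t-b)+o(t)+\varphi(t-t_0)$, and the gate $j_0+b-1-i$ sees
the bits $a(t)$ and $a(t-i)$. Round $t$ thus applies to $\mc K$ the
unitary $U_t$ of \eqref{drive}, with $u(t)=\varphi(t-t_0)$.

By this description, the contents of all the cells and delays are
determined by
\begin{equation*}
s\in\ker F\;,\qquad(\varrho(t))_{1\le t\le T}\;,\qquad
(a(t))_{-b<t\le0}\;.
\end{equation*}
These data consist of $(L+l_1)+3T+b$ bits, as does $z$. The
correspondence is therefore a bijection. If $z$ is uniform, the three
objects are independent and uniform.

For $N>0$, $\Theta_N(A)$ is the average over $z$ of
$\mc U_N^\dagger A\,\mc U_N$. Conditioning on $\varrho$ and applying
Lemma \ref{lem5}, we see that $\Theta_N$ has norm at most $1/4$ on
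$\ker\mc P$ for $\Xi^{24}\le N\le\Xi^{26}$. The same holds for
$\Theta_{-N}$, since it is the adjoint of $\Theta_N$ and both maps
commute with $\mc P$. Assertion (1) follows from Lemma \ref{lem1}.

If $z$ has period $N\le2\Xi^{26}$, then $\xi_1(t)=\xi_1(t+N)$ for
$1\le t\le k$. These are $k$ independent linear equations in at most $2k$
coordinates. By Lemma \ref{lem4}, they hold with probability
$2^{-k}=\Xi^{-60}$. Summing over $N$ gives (2).
\end{proof}

\section{The Clock}
\label{sec6}

\subsection{The Interaction}

Add to each cell $j$ a \emph{clock} qubit, with basis $y_j\in\{0,1\}$.
The chain consists of all the qubits of the cells. Let
$\sigma^+=\ket1\bra0$, $\sigma^-=\ket0\bra1$, and define on the clock
qubits
\begin{equation*}
R_0\;=\;\sigma_1^+\;,\qquad R_j\;=\;\sigma_j^-\sigma_{j+1}^+\quad(0<j<L)\;,
\qquad R_L\;=\;\sigma_L^-\;.
\end{equation*}
With $\alpha_0=\alpha_L=(1+\ii)/2$, and $\alpha_j=1$ otherwise, set
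\begin{equation}
\label{V}
V\;=\;\sum_{j=0}^L\big(\alpha_j\,R_j\otimes\Gamma_j+\text{h.c.}\big)\;.
\end{equation}

The $j$-th term has norm at most $2$. It acts on the cells $j$ and $j+1$
and, if $\Gamma_j$ contains $W_i$, on the support of $G_i$. In this last
case, place the cell $j$ at the site assigned to $G_i$. Place the earlier
and the later cells one per site, backwards and forwards along the path
of Subsection \ref{sec41}. Then $V$ is $C$-local, it commutes with $H_0$,
and there are $\poly(n)$ ancillas. All the steps of the construction take
polynomial time. They also preserve the field $\bb Q[\ii]$, because the
spectral projections which define $S^{(\nu)}$ are polynomials with
rational coefficients in a bounded number of terms of $H$.

\subsection{Ballistic Motion}

To count the rounds, introduce the set of heights
\begin{equation*}
\bb S\;=\;\big\{h\in\bb Z^{\{0,\dots,L\}}:\ y_j(h):=h_{j-1}-h_j\in\{0,1\}
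\text{ for }1\le j\le L\big\}\;.
\end{equation*}
The coordinate $h_j$ records how many times $\Gamma_j$ has been applied.
Let $h^j$ be obtained from $h$ by adding $1$ to $h_j$. On
$\ell^2(\bb S)$, let $\widehat R_j\ket h=\ket{h^j}$ if $h^j\in\bb S$, and
$\widehat R_j\ket h=0$ otherwise. This operator lifts $R_j$. Set
\begin{equation*}
\mathsf R\;=\;\sum_{j=0}^L\alpha_j\widehat R_j\;,\qquad
\mathsf Y\;=\;\mathsf R+\mathsf R^\dagger\;,\qquad t_*\;=\;\Xi^{25}\;.
\end{equation*}
Denote by $\bb P$ the law of the pair $(h,h')$, where $h$ is uniform
among the $2^L$ heights with $h_L=0$, and where $h'$ has conditional law
$|\bra{h'}e^{-\ii t_*\mathsf Y}\ket h|^2$.

Let $\mf t$ be the Taylor polynomial of degree $\Xi^{26}$ of
$x\mapsto e^{-\ii t_*x}$. Since $2(L+1)t_*\le\Xi^{26}/10$,
\begin{equation}
\label{taylor}
|e^{-\ii t_*x}-\mf t(x)|\;\le\;\Xi^{-2}\qquad\text{for real $x$ with }
|x|\le2(L+1)\;.
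\end{equation}

\begin{lemma}
\label{lem6}
We have
$\bb P\big[\,\Xi^{24}\le|h'_L|\le\Xi^{26}\,\big]\ge1/128-\Xi^{-4}$.
\end{lemma}

\begin{proof}
For $i\ne j$, $[\widehat R_i,\widehat R_j^\dagger]=0$; if $|i-j|=1$, both
products vanish. Moreover, $[\widehat R_j,\widehat R_j^\dagger]$ equals
$y_{j+1}-y_j$ for $0<j<L$, $2y_1-1$ for $j=0$, and $1-2y_L$ for $j=L$. As
$|\alpha_0|^2=|\alpha_L|^2=1/2$, the sum telescopes and
$[\mathsf R,\mathsf R^\dagger]=0$.

Let $\mathsf N(h)=\sum_jh_j$. Since $[\mathsf N,\mathsf R]=\mathsf R$,
the current
$\mathsf J=\ii[\mathsf Y,\mathsf N]=\ii(\mathsf R^\dagger-\mathsf R)$
commutes with $\mathsf Y$. Hence
$e^{\ii t\mathsf Y}\mathsf Ne^{-\ii t\mathsf Y}=\mathsf N+t\mathsf J$ on
rapidly decreasing vectors. Given $h$, the variable
$\mathsf X=\mathsf N(h')-\mathsf N(h)$ has therefore moments of order
$2l$ equal to $\|(\mathsf N-\mathsf N(h)+t_*\mathsf J)^l\ket h\|^2$.

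At a given height, each coordinate can move in at most one direction. The
two extreme coordinates can always move, and the coordinate $0<j<L$ can
move if and only if $y_j\ne y_{j+1}$. Thus,
$\bb E\,\mathsf X^2=t_*^2(L+1)/2$. A closed walk of length four is
determined by the sequence of coordinates that it moves, each of which
appears an even number of times. Hence
$\|\mathsf J^2\ket h\|^2\le3(L+1)^2$, and
\begin{equation*}
\bb E\,\mathsf X^4\;\le\;2t_*^2(L+1)+6t_*^4(L+1)^2\;\le\;8t_*^4(L+1)^2\;.
\end{equation*}
By the Paley-Zygmund inequality, $\mathsf X^2\ge t_*^2(L+1)/4$ with
probability at least $1/128$. On this event $|h'_L|\ge\Xi^{24}$, because
$|\mathsf X-(L+1)h'_L|\le L(L+1)/2$. Finally, $\mf t(\mathsf Y)\ket h$ is
supported on $\{|h'_L|\le\Xi^{26}\}$. By \eqref{taylor}, the complement
of this set has probability at most $\Xi^{-4}$.
\end{proof}

\subsection{Comparison with the Circuit}

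On $\ell^2(\bb S)\otimes\ell^2(\Omega)\otimes\mc K$, let $\widehat V$ be
defined by \eqref{V} with $\widehat R_j$ in place of $R_j$. For
$h\in\bb S$, let $\Gamma(h)$ be the following product of gates. Apply
first $\Gamma^{h_L}$. Then, for $t=h_L+1,\dots,h_0$, apply the
\emph{partial round} made of the gates $\Gamma_j$ with $h_j\ge t$, in
increasing order of $j$. The partial rounds contain at most $L^2$ gates
in total. Define $\pi(h)$ in the same way, and let
$\mathbf G=\sum_h\ket h\bra h\otimes\Gamma(h)$.

\begin{lemma}
\label{lem7}
If $h$, $h^j\in\bb S$, then $\pi(h^j)=\pi_j\,\pi(h)$. Moreover,
\begin{equation*}
\big\|\,e^{-\ii t_*\widehat V}-\mathbf G\,e^{-\ii t_*\mathsf Y}\,
\mathbf G^\dagger\,\big\|\;\le\;\Xi^{-2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
The product $\Gamma(h^j)$ is obtained from $\Gamma(h)$ by appending
$\Gamma_j$ to the partial round $h_j+1$, which is empty if $j=0$. The
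gates $\Gamma_i$ applied afterwards satisfy $h_i\ge h_j+2$. If there is
such a gate, then $j\ge1$, $h_{j-1}=h_j+1$, and hence $i\le j-2$. By
\eqref{gates}, the first assertion holds, and
$\|\Gamma(h^j)-\Gamma_j\Gamma(h)\|\le2\eta^2L^2$. Consequently,
\begin{equation*}
\|\widehat V-\mathbf G\mathsf Y\mathbf G^\dagger\|\;\le\;
4\eta^2L^2(L+1)\;\le\;\Xi^{-27}\;.
\end{equation*}
The second assertion follows from Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For $h$ with $h_L=0$ and $z\in\Omega$, consider the isometries
$\iota\psi=\ket{y(h),z}\otimes\psi$ and
$\widehat\iota\,\psi=\ket{h,z}\otimes\psi$, $\psi\in\mc K$. The operator
$\tau(e^{\ii t_*V}ge^{-\ii t_*V})$ is the average over $(h,z)$ of
$\iota^\dagger e^{\ii t_*V}ge^{-\ii t_*V}\iota$. Below, all the errors
are $O(\Xi^{-2})\|g\|$ in operator norm.

We first pass to the heights. On finitely supported vectors, the map
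$\ket{h',z'}\mapsto\ket{y(h'),z'}$ intertwines $\widehat V$ with $V$, and
it commutes with $g$. Let $z_0=\pi(h)^{-1}z$. By Lemma \ref{lem7}, the
vector $\mf t(\widehat V)\widehat\iota\,\psi$ is supported on the pairs
$(h',\pi(h')z_0)$ with $|h'_L|\le\Xi^{26}$. Suppose that two such pairs
have the same image. Their heights differ by a constant $N$, with
$|N|\le2\Xi^{26}$, and $\pi(h'+N)=\pi(h')\pi^N$. Hence, $\pi^Nz_0=z_0$.

If the period of $z_0$ exceeds $2\Xi^{26}$, the map is thus injective on
this support, and
\begin{equation*}
\iota^\dagger\,\mf t(V)^\dagger g\,\mf t(V)\,\iota\;=\;
\widehat\iota^{\,\dagger}\,\mf t(\widehat V)^\dagger g\,
\mf t(\widehat V)\,\widehat\iota\;.
\end{equation*}
By \eqref{taylor} and by assertion (2) of Proposition \ref{prop3}, we may
therefore replace $(V,\iota)$ by $(\widehat V,\widehat\iota\,)$ in the
average. By Lemma \ref{lem7}, we may next replace
$e^{-\ii t_*\widehat V}$ by
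$\mathbf Ge^{-\ii t_*\mathsf Y}\mathbf G^\dagger$. Since $g$ does not act
on the height, the average becomes
\begin{equation*}
\bb E\Big[\,\tau_\Omega\big(\,\Gamma(h)\,\Gamma(h')^\dagger\,g\;
\Gamma(h')\,\Gamma(h)^\dagger\big)\Big]\;.
\end{equation*}

In the partial rounds, replace each $\Gamma_j$ by $\pi_j$. By
\eqref{gates}, this costs at most $4\eta L^2\|g\|$. A permutation of
$\Omega$ commutes with $g$, and conjugation by it does not change
$\tau_\Omega$. Therefore,
\begin{equation*}
\big\|\,\tau\big(e^{\ii t_*V}g\,e^{-\ii t_*V}\big)-
\bb E\,[\Theta_{h'_L}(g)]\,\big\|\;=\;O(\Xi^{-2})\,\|g\|\;=\;
O(\Xi^{-1})\,\|g\|_\rho\;,
\end{equation*}
where we used \eqref{Xi} in the last step. By Lemma \ref{lem6} and by
assertion (1) of Proposition \ref{prop3},
\begin{equation*}
\big\|\tau\big(e^{\ii t_*V}g\,e^{-\ii t_*V}\big)\big\|_\mu\;\le\;
\Big(1-\frac1{256}+O(\Xi^{-1})\Big)\|g\|_\rho\;\le\;
\Big(1-\frac1{300}\Big)\|g\|_\rho\;.\qedhere
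\end{equation*}
\end{proof}

\section{Applications to Ising Models}
\label{sec7}

A \emph{cross} is the union of a horizontal and of a vertical strip of a
square of $\bb Z^2$. The square itself is a cross. We start with a
version of Peierls' estimate.

\begin{lemma}
\label{lem8}
For every $\varepsilon>0$, the following holds for all large integers
$J$. Consider the Ising model $-J\sum_{x\sim y}Z_xZ_y$, with free
boundary conditions, on a cross with at most $w^{10}$ edges, where
$w\ge4$. Suppose that $x$ and $y$ are joined by a path at distance at
least $w$ from the complement of the cross. Then, the spins at $x$ and
$y$ differ with probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
If the spins differ, there is a minimal set of edges separating $x$ from
$y$, all of which join opposite spins. For a given set of $l$ edges, this
has probability at most $e^{-2\beta Jl}$, as one sees by flipping the
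spins on one side. By planar duality, the set is either a circuit around
$x$ or $y$, or a self-avoiding path between two points of the boundary.
In the second case it crosses the path from $x$ to $y$, so that
$l\ge w$. The probability is thus at most
$3\sum_{l\ge4}l^{10}\,3^l\,e^{-2\beta Jl}$, which vanishes as
$J\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{thm1} to the Ising model on $\Lambda_n$ with a large
integer coupling $J$. This gives (1) for $K=H_0+\epsilon V$ and all small
$\epsilon$. Take two sites at distance at least $n/3$ from each other and
at least $n/5$ from the boundary. Under $\rho$ their spins have mean
zero, and covariance at least $4/5$ by Lemma \ref{lem8}. Assertion (2)
follows from \eqref{close} for small $\epsilon$.

The generator of \cite{CKG} has real spectrum and depends continuously on
the Hamiltonian. At $\epsilon=0$ the Hamiltonian is diagonal. Each
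filtered jump operator is then a Pauli matrix times a diagonal operator,
and the coherent term is diagonal. On the diagonal observables of the
system, the generator therefore acts as a reversible spin-flip dynamics
with bounded rates. By Thomas \cite{Tho}, such a dynamics for the
low-temperature Ising model on $\Lambda_n$, with free boundary
conditions, has gap at most $e^{-2cn}$ for some $c>0$ and all large $n$.
By continuity, (3) holds for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \cite{AK}, there is $\alpha>0$ for which it is NP-hard to find, in a
cubic graph with $v$ vertices, a cut whose size is within $\alpha v$ of
the maximum $\mathrm{OPT}$.

Given such a graph, divide a square of side $n=v(2v+1)$ into $v$
horizontal and $v$ vertical strips of width $2v+1$. Associate to the
vertex $i$ the cross formed by the two $i$-th strips, and put on it an
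Ising model with coupling $J$. A site belongs to at most two crosses, and
carries one spin for each of them. For each edge $\{i,j\}$, $i<j$, take
the center of the intersection of the horizontal strip $i$ with the
vertical strip $j$, and add a term $J_0\,Z\otimes Z$ between the two
spins of this site. For integers $J$ and $J_0$, this defines a
Hamiltonian $H\in\mf H_n$, with $\kappa$ independent of the graph.

Each cross has three contact spins. Define a cut of the graph by the
first contact spin of each cross, and let $\mathsf c$ be its size. Let
$\mathsf d$ be the number of crosses whose three contact spins are not
all equal. With respect to the product of the Ising measures, the Gibbs
measure of $H$ has a density proportional to $e^{2\beta J_0\mathsf c'}$,
where $\mathsf c'\le\mathsf c+3\mathsf d$ is the number of contacts with
opposite spins.

Choose $J_0$ with $e^{2\beta J_0\alpha}\ge16$. By Lemma \ref{lem8} with
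$w=v$, we can choose $J$ so that, under the product measure, each cross
contributes to $\mathsf d$ with probability at most
$\frac12e^{-6\beta J_0}$. The expectation of $e^{6\beta J_0\mathsf d}$ is
then at most $2^v$. Requiring $\mathsf d=0$ and prescribing a maximal
cut, we see that the normalizing constant is at least
$4^{-v}e^{2\beta J_0\mathrm{OPT}}$. Under the Gibbs measure, the event
$\mathsf c\le\mathrm{OPT}-\alpha v$ has therefore probability at most
$8^ve^{-2\beta J_0\alpha v}\le2^{-v}$.

Compute the interaction $V$ of Theorem \ref{thm1}, and take a rational
$\epsilon=1/\poly(n)$ so small that the theorem applies and that, by
\eqref{close}, $\|\sigma_\epsilon-\sigma_0\|_1\le1/10$. The Hamiltonian
$H_0+\epsilon V$ is an admissible input. Running the algorithm and
measuring the contact spins gives a cut of size larger than
$\mathrm{OPT}-\alpha v$ with probability at least $2/3$. Hence,
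$\mathrm{NP}\subset\mathrm{BQP}$.
\end{proof}

\end{document}
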